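\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}

\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\EndProof{\hfill$\square$\medskip}
\def\K{{\mathbb K}}
\def\sh{\mathbin{\sqcup\!\sqcup}}
\def\Sh{{\rm Sh}}
\def\area{{\rm area}}
\def\ev{{\rm ev}}
\def\QSym{{\it QSym}}
\def\m{{\mathfrak m}}
\def\AA{{\mathcal A}}
\def\KK{{\mathcal K}}

\title{Hall areas freely generate the shuffle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the iterated areas indexed by any Hall set are algebraically
independent generators of the shuffle algebra, as conjectured by Salvi, Diehl,
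Lyons, Prei{\ss} and Reizenstein [J. Algebra 634 (2023), 911--938]. We obtain
this for a one-parameter family of products, and determine exactly the values
of the parameter for which it fails. We then prove the conjecture of Diehl,
Lyons, Prei{\ss} and Reizenstein that left-bracketed areas form a basis of the
span of all iterated areas, and derive polynomial generators of the algebra of
quasi-symmetric functions.
\end{abstract}

\maketitle

\section{Introduction}

When a product splits into two halves, good bases can often be built by
choosing a family of binary trees and evaluating a half-product at each
internal vertex. The classical example is the shuffle algebra, where the trees
of a Hall set give algebraically independent generators, known as Hall integrals
\cite{Sch,Sus,MR,Reu}. A more recent one is the dual immaculate basis of
quasi-symmetric functions, which Grinberg \cite{Gri} and Novelli, Thibon and
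Toumazet \cite{NTT} obtain from comb-shaped trees.

The difference of the two half-shuffles is called the \emph{area}. If words are
read as iterated integrals along a path, it computes twice the signed area swept
out by two of these integrals. Iterated areas have an advantage over iterated
integrals: along a piecewise linear path they remain piecewise linear, and are
given by a simple finite sum. Diehl, Lyons, Prei{\ss} and Reizenstein \cite{DLPR}
proved that they generate the shuffle algebra, so that they determine the whole
signature of the path.

This generating set is very redundant, and two conjectures describe how to thin
it out. According to the first one, due to Salvi, Diehl, Lyons, Prei{\ss} and
Reizenstein \cite{SDLPR}, every element of the shuffle algebra is, in a unique
way, a polynomial in the areas indexed by a Hall set. According to the second
one \cite{DLPR}, the linear span of all iterated areas has a basis of
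left-bracketed areas. This span was described in terms of words by
Dzhumadil'daev, Ismailov and Mashurov \cite{DIM}, and the second conjecture was
known for two letters (see \cite{DIM,DLPR}).

The aim of this paper is to prove both conjectures, for all alphabets
(Theorems~\ref{th:hall} and~\ref{th:comb}). We are not aware of an earlier proof
of either. The argument for Hall integrals does not carry over, since it rests
on their duality with the Hall basis of the free Lie algebra. For areas, the
pairing is not even triangular: with three distinct letters, its matrix is
$\left(\begin{smallmatrix}4&2\\2&4\end{smallmatrix}\right)$ up to signs.

Our method instead resembles that of \cite{NTT}. There, a recurrence is lifted to a
free algebra, where it becomes an iterated half-product along a comb, and the
half-products are then rewritten by means of the ordinary product and of
quasi-differential operators. We work with the combs which appear when one
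letter is eliminated from the alphabet. The problem then reduces to the spectrum
of a single operator, whose powers obey the recurrence of the Bell polynomials.
The proof applies to the one-parameter family of products joining the
half-shuffle to the area, and shows that the negative rational parameters are
the only exceptions. The same operator settles the second conjecture.

Finally, we transfer the first result to quasi-symmetric functions and their
half-products.

\section{Half-shuffles and quasi-differential operators}

\subsection{The shuffle algebra and its half-products}

Let $\K$ be a field of characteristic $0$ and $A$ an alphabet. We denote by
$\Sh(A)$ the vector space spanned by the words over $A$, endowed with the shuffle
product $\sh$, and by $\Sh^+(A)$ the span of the nonempty words. Juxtaposition
always means concatenation, and shuffle powers are written $f^{\sh k}$. The
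algebra $\Sh(A)$ is graded by the \emph{content} of words, that is, by the number
of occurrences of each letter. Each homogeneous component is finite-dimensional.

For $c\in A$, the quasi-differential operator $\partial_c$ is the adjoint of
right concatenation by $c$:
\begin{equation}
\partial_c(wb)=\delta_{bc}\,w\quad (b\in A),\qquad \partial_c 1=0 .
\end{equation}
The recursive definition of the shuffle product says that $\partial_c$ is a
derivation of $\Sh(A)$. An element $f\in\Sh^+(A)$ is determined by its
derivatives, since $f=\sum_c(\partial_cf)c$.

The half-shuffles are
\begin{equation}
ub\prec vc=(u\sh vc)b,\qquad ub\succ vc=(ub\sh v)c ,
\end{equation}
where $u,v$ are words and $b,c$ letters, and we set $1\succ g=g$. For
$f,g\in\Sh^+(A)$ we have $f\prec g=g\succ f$ and $f\sh g=f\prec g+f\succ g$.
Moreover,
\begin{equation}\label{eq:dhalf}
\partial_c(f\succ g)=f\sh\partial_cg,\qquad f\succ c=fc .
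\end{equation}

Given $q\in\K$, let
\begin{equation}
f*g=f\prec g-q\,f\succ g .
\end{equation}
Such $q$-commutators have been studied by Dzhumadil'daev \cite{Dz}. By
\eqref{eq:dhalf},
\begin{equation}\label{eq:dstar}
\partial_c(f*g)=(\partial_cf)\sh g-q\,f\sh\partial_cg .
\end{equation}
For $q=0$, this product is a half-shuffle. For $q=1$, it is antisymmetric, and we
denote it by $\area(f,g)$. The various conventions found in the literature only
affect its sign. For example,
\begin{equation}
\begin{split}
\area(b,a)&=ab-ba,\\
\area(\area(b,a),a)&=2aab-2aba,\\
\area(\area(b,a),b)&=2bab-2bba.
\end{split}
\end{equation}

\subsection{Substitutions}

Letters can be replaced by arbitrary elements without constant term. This is
Sch\"utzenberger's freeness theorem \cite{Sch}, which we need together with a
chain rule.

\begin{lemma}\label{lem:subs}
Let $Y$ be an alphabet and $\varphi:Y\to\Sh^+(A)$ any map. Extend it linearly to
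$\Sh(Y)$ by $\varphi(1)=1$ and $\varphi(wy)=\varphi(w)\succ\varphi(y)$. Then
$\varphi$ preserves $\sh$, $\prec$ and $\succ$, hence also $*$, and
\begin{equation}\label{eq:chain}
\partial_c\varphi(F)=\sum_{y\in Y}\varphi(\partial_yF)\sh\partial_c\varphi(y).
\end{equation}
\end{lemma}

\Proof
Equation \eqref{eq:chain} follows from \eqref{eq:dhalf}. Let $F$ and $G$ be
nonempty words. By \eqref{eq:chain} and induction on the sum of their lengths,
$\varphi(F\sh G)$ and $\varphi(F)\sh\varphi(G)$ have the same derivatives, so they
are equal. It follows that
\begin{equation*}
\partial_c\varphi(F\succ G)=\sum_y\varphi(F\sh\partial_yG)\sh\partial_c\varphi(y)
=\varphi(F)\sh\partial_c\varphi(G),
\end{equation*}
whence $\varphi(F\succ G)=\varphi(F)\succ\varphi(G)$.
\EndProof

\subsection{The Bell recurrence}

Consider the derivation
\begin{equation}
E=\sum_{c\in A}c\sh\partial_c,\qquad\text{so that}\quad E(wc)=w\sh c .
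\end{equation}
It removes the last letter of a word and reinserts it in all possible ways. More
generally, let
\begin{equation}
E_j=\sum_{c_1,\ldots,c_j}c_1\sh\cdots\sh c_j\sh\partial_{c_1}\cdots\partial_{c_j}.
\end{equation}
Since $E$ is a derivation which fixes the letters,
\begin{equation}\label{eq:bell}
EE_j=E_{j+1}+jE_j .
\end{equation}
Thus the coefficient of $E_j$ in $E^n$ is the number of partitions of an $n$-set
into $j$ blocks, as for the one-variable Bell polynomials. The first values are
\begin{equation}
E^2=E_2+E_1,\qquad E^3=E_3+3E_2+E_1 .
\end{equation}

The spectrum of $E$ is well known, as that of the top-to-random shuffle
\cite{Wal,DFP}. We shall use it in the following form, where $\m$ is the ideal of
$\Sh(A)$ generated by the letters.

\begin{lemma}\label{lem:E}
All eigenvalues of $E$ are nonnegative integers, and $E$ is injective on $\m$.
\end{lemma}

\Proof
The image of $E$ is contained in $\m$, and
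\begin{equation*}
(E-k)(c_1\sh\cdots\sh c_k\sh f)=c_1\sh\cdots\sh c_k\sh Ef .
\end{equation*}
Hence $(E-k)\m^k\subseteq\m^{k+1}$. Now $E$ preserves the length of words, and
$\m^{n+1}$ has no component of length $n$. Therefore $\prod_{k=0}^n(E-k)$ vanishes
in length $n$, and $\prod_{k=1}^n(E-k)$ vanishes on the component of length $n$
of $\m$.
\EndProof

\section{Elimination of a letter}

\subsection{Combs}

Write $A=B\sqcup\{a\}$. For $b\in B$, define the combs
\begin{equation}
X_{b,0}=b,\qquad X_{b,k+1}=X_{b,k}*a .
\end{equation}
The first ones are
\begin{equation}
X_{b,1}=ab-q\,ba,\qquad X_{b,2}=2\,aab-2q\,aba+q(q-1)\,baa .
\end{equation}

We lift them to the letters of a new alphabet $Y=\{y_{b,k}\mid b\in B,\ k\ge0\}$.
Let $\varphi:\Sh(Y)\to\Sh(A)$ be the substitution $y_{b,k}\mapsto X_{b,k}$ given
by Lemma~\ref{lem:subs}. Adjoining an indeterminate $t$, we get a morphism of
commutative algebras
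\begin{equation}
\Psi:\ \Sh(Y)[t]\longrightarrow\Sh(A),\qquad
\Psi(t^jF)=a^{\sh j}\sh\varphi(F).
\end{equation}

Give $t$ the content of $a$, and $y_{b,k}$ the content of $a^kb$. Then $\Psi$ is
homogeneous. Every word over $A$ has a unique factorization
$(a^{k_1}b_1)\cdots(a^{k_m}b_m)a^j$ with $b_i\in B$. Hence, in each content, the
source and the target of $\Psi$ have the same finite dimension, and $\Psi$ is
injective if and only if it is surjective.

\begin{example}{\rm
In the content of $abb$,
\begin{equation}
\begin{split}
\Psi(t\,y_{b,0}y_{b,0})&=abb+bab+bba,\\
\Psi(y_{b,0}y_{b,1})&=abb+bab-2q\,bba,\\
\Psi(y_{b,1}y_{b,0})&=abb-q\,bab,
\end{split}
\end{equation}
and the determinant is $-(1+q)(1+2q)$.
}
\end{example}

\begin{theorem}\label{th:elim}
If $q$ is not a negative rational number, then $\Psi$ is an isomorphism. If $q$
is a negative rational number and $B\ne\emptyset$, then $\Psi$ is not surjective.
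\end{theorem}

For $q=0$, this is the dual form of Lazard's elimination \cite{Reu}, which is used
in \cite{SDLPR} to study Hall integrals.

\subsection{Lifting the quasi-differential operators}

By \eqref{eq:dstar} and induction on $k$, we have, for $b,c\in B$,
\begin{equation}\label{eq:dcomb}
\partial_cX_{b,k}=\delta_{bc}\,a^{\sh k},\qquad
\partial_aX_{b,k}=-q\sum_{i+j=k-1}a^{\sh i}\sh X_{b,j}.
\end{equation}
The last sum is a divided difference. To exploit this, write
$y_b[p]=\sum_kp_k\,y_{b,k}$ for a polynomial $p(z)=\sum_kp_kz^k$ with coefficients
in $\K[t]$. Define $\K[t]$-linear operators on $\Sh(Y)[t]$, which kill the empty
word, by
\begin{equation}
\begin{split}
U_c(w\,y_b[p])&=\delta_{bc}\,p(t)\,w,\\
W(w\,y_b[p])&=w\sh y_b\!\left[\frac{p(z)-p(t)}{z-t}\right],\\
N(w\,y_b[p])&=w\sh y_b\!\left[\frac{p(z)-p(0)}{z}\right].
\end{split}
\end{equation}
Then \eqref{eq:chain} and \eqref{eq:dcomb} give
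\begin{equation}\label{eq:lift}
\partial_c\Psi=\Psi U_c\quad(c\in B),\qquad
\partial_a\Psi=\Psi\left(\frac{d}{dt}-qW\right).
\end{equation}

The dependence of $U_c$ and $W$ on $t$ can be removed by a translation. Let $D$ be
the derivation of the concatenation product such that $Dy_{b,k}=k\,y_{b,k-1}$.
It is locally nilpotent. The operator $\tau=\exp(tD)$ replaces each letter
$y_b[p(z)]$ by $y_b[p(z+t)]$. It is invertible and homogeneous, and it preserves
the shuffle product. Set $\Theta=\Psi\tau^{-1}$.

\begin{lemma}\label{lem:theta}
We have
\begin{equation}
\partial_c\Theta=\Theta\,\partial_{y_{c,0}}\quad(c\in B),\qquad
\partial_a\Theta=\Theta\left(\frac{d}{dt}-D-qN\right).
\end{equation}
\end{lemma}

\Proof
The value of $p(z+t)$ at $z=0$ is $p(t)$, so $\tau U_c=\partial_{y_{c,0}}\tau$.
Next,
\begin{equation*}
\tau W(w\,y_b[p])=\tau(w)\sh y_b\!\left[\frac{p(z+t)-p(t)}{z}\right]
=N\tau(w\,y_b[p]).
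\end{equation*}
Finally, $\tau\frac{d}{dt}=(\frac{d}{dt}-D)\tau$. Substitute these three relations
in \eqref{eq:lift}.
\EndProof

\subsection{The spectral argument}

From now on in this section, $E$ acts on $\Sh(Y)$. Let $Z$ be the injective
operator on $\Sh^+(Y)$ which raises the last letter:
\begin{equation}
Z(w\,y_{b,k})=w\,y_{b,k+1}.
\end{equation}
Its image consists of the elements of $\Sh^+(Y)$ killed by all the
$\partial_{y_{c,0}}$. Directly from the definitions,
\begin{equation}\label{eq:comm}
NZ=E,\qquad DZ=ZD+1 .
\end{equation}
Moreover $DE=ED$, because $E$ acts on the words of a given length by a sum of
permutations of positions, and $D$ acts in the same way in all positions. Let
\begin{equation}
L=(D+qN)Z=1+qE+ZD .
\end{equation}

\begin{lemma}\label{lem:L}
If $q$ is not a negative rational number, then $L$ is injective on $\Sh^+(Y)$. The
converse holds when $B\neq\emptyset$.
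\end{lemma}

\Proof
By \eqref{eq:comm}, $D^rZ=ZD^r+rD^{r-1}$, so that
\begin{equation}\label{eq:DL}
D^rL=(r+1+qE+ZD)\,D^r\qquad(r\ge0).
\end{equation}
Suppose that $LG=0$ with $G\ne0$, and let $r$ be maximal such that $D^rG\ne0$. Then
\eqref{eq:DL} gives
\begin{equation*}
(r+1+qE)\,D^rG=0 .
\end{equation*}
By Lemma~\ref{lem:E}, $r+1+qk=0$ for some integer $k\ge0$. Thus $k>0$ and $q$ is a
negative rational number.

Conversely, let $q=-(r+1)/m$ with $r\ge0$ and $m\ge1$, and choose $b\in B$. The
words $y_{b,k_1}\cdots y_{b,k_m}$ with $k_1+\cdots+k_m=r$ span a
finite-dimensional space $V$, which is stable under $L$. Each of these words is
sent by $D^r$ to $r!\,y_{b,0}\cdots y_{b,0}$. This element is killed by $D$ and
multiplied by $m$ under $E$. By \eqref{eq:DL}, $D^rL$ vanishes on $V$, whereas
$D^r$ does not. Hence $L$ is not surjective on $V$, and so is not injective.
\EndProof

\noindent{\it Proof of Theorem~\ref{th:elim} -- }
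It is enough to decide when $\Theta$ is injective.

Assume first that $q$ is not a negative rational number and that
$\ker\Theta\ne0$. Take a nonzero homogeneous $G\in\ker\Theta$ whose content has
minimal total degree. Since $\Theta(t^j)=a^{\sh j}\neq0$, this content involves
some letter of $B$. Thus $G\in\Sh^+(Y)[t]$. By Lemma~\ref{lem:theta}, the elements
$\partial_{y_{c,0}}G$ and $(\frac{d}{dt}-D-qN)G$ lie in $\ker\Theta$. They have
smaller total degree, so they vanish.

Let $G_j\neq0$ be the coefficient of the highest power $t^j$ occurring in $G$.
Extracting the coefficient of $t^j$ in these equations, we find
\begin{equation*}
\partial_{y_{c,0}}G_j=0\quad(c\in B),\qquad (D+qN)G_j=0 .
\end{equation*}
The first equations mean that $G_j=ZG'$ for some $G'$, and the last one then
reads $LG'=0$. By Lemma~\ref{lem:L}, $G'=0$, a contradiction.

Assume now that $q$ is a negative rational number and that $B\ne\emptyset$. By
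Lemma~\ref{lem:L}, there is a nonzero $G'\in\Sh^+(Y)$ with $LG'=0$. By
Lemma~\ref{lem:theta}, all the derivatives of $\Theta(ZG')$ vanish. As this element
has no constant term, it is zero, although $ZG'\ne0$.
\EndProof

\section{Hall areas}

\subsection{Hall sets}

A \emph{tree} over $A$ is either a letter or an ordered pair $h=(h',h'')$ of trees.
Its degree is its number of leaves. Following \cite[Chapter 4]{Reu}, a \emph{Hall
set} is a totally ordered set $H$ of trees which contains $A$ and satisfies the two
conditions below.
\begin{itemize}
\item[(H1)] A tree $(h',h'')$ is in $H$ if and only if $h',h''\in H$, $h'<h''$, and
either $h'$ is a letter or $(h')''\ge h''$.
\item[(H2)] If $h\in H$ is not a letter, then $h<h''$.
\end{itemize}
This includes the standard bracketings of Lyndon words. After reversing the order
and taking mirror images, it also includes the classical Hall sets ordered by
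degree.

To each tree we attach an element of $\Sh^+(A)$ by
\begin{equation}
P_c=c\quad(c\in A),\qquad P_{(h',h'')}=P_{h'}*P_{h''}.
\end{equation}
For $h\in H$, these are the Hall integrals when $q=0$, and the \emph{Hall areas}
when $q=1$.

\begin{theorem}\label{th:hall}
Let $H$ be a Hall set over $A$. If $q$ is not a negative rational number, then every
element of $\Sh(A)$ is, in a unique way, a shuffle polynomial in the $P_h$, $h\in H$.
In particular, this holds for the Hall areas.

If $q$ is a negative rational number and $A$ has at least two letters, then the $P_h$
do not generate $\Sh(A)$.
\end{theorem}

The case $q=1$ is the conjecture of \cite{SDLPR}.

\begin{example}{\rm
Let $A=\{a,b\}$ with $b<a$, and $q=1$. Then $(b,a)$ and $((b,a),a)$ are Hall trees,
and
\begin{equation}
\begin{split}
2\,ab&=P_{(b,a)}+a\sh b,\\
6\,aab&=P_{((b,a),a)}+a\sh P_{(b,a)}+a\sh a\sh b .
\end{split}
\end{equation}
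}
\end{example}

\subsection{Proofs}

The trees of $H$ whose leaves lie in a given subalphabet form a Hall set over it.
Since everything is graded by content, we may assume that $A$ is finite for the first
assertion, and that it has exactly two letters for the second.

\subsubsection{Successive alphabets}

We first recall how a Hall set is produced by repeated elimination \cite{Vie,Reu}.
Fix $n\ge1$, and let $h_1>h_2>\cdots>h_M$ be the Hall trees of degree at most $n$.
For $0\le i\le M$, set
\begin{equation}
T_i=\bigl\{h_j \bigm| j>i,\ \text{and $h_j\in A$ or $h_j''\in\{h_1,\ldots,h_i\}$}\bigr\}.
\end{equation}
Then $T_0=A$ and $T_M=\emptyset$. By (H2), $h_i\in T_{i-1}$. For trees $s$ and $h$,
write $sh^0=s$ and $sh^{k+1}=(sh^k,h)$.

\begin{lemma}\label{lem:lazard}
The elements of $T_i$ are the trees $sh_i^k$ of degree at most $n$, with
$s\in T_{i-1}\setminus\{h_i\}$ and $k\ge0$. Each of them arises from a single pair
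$(s,k)$.
\end{lemma}

\Proof
Clearly $T_{i-1}\setminus\{h_i\}\subseteq T_i$. If $u\in T_i$ and $(u,h_i)$ has degree
at most $n$, then $(u,h_i)\in H$ by (H1), and $(u,h_i)\in T_i$ by (H2). So all the
trees in the statement belong to $T_i$.

Conversely, an element of $T_i$ which is not in $T_{i-1}$ has the form $(u,h_i)$, and
$u\in T_i$ by (H1). We conclude by induction on the degree. Uniqueness holds because
no $s\in T_{i-1}$ has $s''=h_i$.
\EndProof

\subsubsection{Free generation}

Regard each $T_i$ as an alphabet, graded by the degree of trees. Let
$\varphi_i:\Sh(T_i)\to\Sh(T_{i-1})$ be the substitution sending the letter $sh_i^k$ to
the comb
\begin{equation}
(\cdots((s*h_i)*h_i)\cdots)*h_i\qquad\text{($k$ factors $h_i$).}
\end{equation}
Set $\Phi_i=\varphi_1\cdots\varphi_i$, and let $\Phi_0$ be the identity. Substitutions
preserve $*$, so that, by induction on $i$,
\begin{equation}\label{eq:Phi}
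\Phi_i(u)=P_u\qquad\text{for all $u\in T_i$.}
\end{equation}

Suppose that $q$ is not a negative rational number, and apply Theorem~\ref{th:elim}
to the alphabet $T_{i-1}$ and its letter $h_i$. By Lemma~\ref{lem:lazard}, the letters
of $Y$ of degree at most $n$ are identified with those of $T_i$. Hence the morphism
\begin{equation}
\Sh(T_i)[t_i]\longrightarrow\Sh(T_{i-1})
\end{equation}
which extends $\varphi_i$ and sends $t_i$ to $h_i$ is bijective in degrees at most $n$,
where $t_i$ has the degree of $h_i$. Composing these morphisms for $i=1,\ldots,M$, and
using \eqref{eq:Phi}, we see that
\begin{equation}
\K[t_1,\ldots,t_M]\longrightarrow\Sh(A),\qquad t_i\longmapsto\Phi_{i-1}(h_i)=P_{h_i},
\end{equation}
is bijective in degrees at most $n$. As $n$ is arbitrary, this proves the first
assertion of Theorem~\ref{th:hall}.

\subsubsection{The exceptional parameters}

Equation \eqref{eq:Phi} holds for all $q$. The tree $a=h_1$ is the greatest letter of
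$A$, whatever $n$ is. For $i\ge2$, the element $P_{h_i}=\Phi_{i-1}(h_i)$ lies in the
image of $\varphi_1$. Thus all the $P_h$ belong to the image of the morphism $\Psi$
attached to $a$. If $q$ is a negative rational number, this image is a proper
subalgebra by Theorem~\ref{th:elim}. This proves the second assertion.
\EndProof

\section{The linear span of iterated areas}

\subsection{Left combs}

Let $\AA$ be the smallest subspace of $\Sh^+(A)$ which contains the letters and is
closed under $\area$. Choose a total order on $A$.

\begin{theorem}\label{th:comb}
For $n\ge2$, the left-bracketed areas
\begin{equation}\label{eq:leftcomb}
\area(\cdots\area(\area(c_1,c_2),c_3)\cdots,c_n),\qquad c_i\in A,\quad c_1<c_2,
\end{equation}
form a basis of the component of length $n$ of $\AA$.
\end{theorem}

This is the conjecture of \cite{DLPR}. For example, with two letters $b<a$, the basis
in length $3$ is $\{2aab-2aba,\ 2bab-2bba\}$.

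We shall work in the space
\begin{equation}
\KK=\bigl\{f\in\Sh^+(A)\bigm|(\partial_b\partial_c+\partial_c\partial_b)f=0
\ \text{for all $b,c\in A$}\bigr\}.
\end{equation}
It contains the letters. For $n\ge2$, its component $\KK_n$ of length $n$ has the basis
$w(bc-cb)$, where $b<c$ and $w$ is a word of length $n-2$. It is known that $\AA=\KK$
\cite{DIM}. We only need the easy inclusion, and the proof will give back the other one.

\begin{lemma}\label{lem:K}
The space $\KK$ is closed under $\area$, so that $\AA\subseteq\KK$.
\end{lemma}

\Proof
By \eqref{eq:dstar},
\begin{equation*}
\partial_b\partial_c\,\area(f,g)=(\partial_b\partial_cf)\sh g-f\sh\partial_b\partial_cg
+\partial_cf\sh\partial_bg-\partial_bf\sh\partial_cg .
\end{equation*}
For $f,g\in\KK$, this is antisymmetric in $b$ and $c$.
\EndProof

\subsection{The eigenvalue $2$}

\begin{proposition}\label{pr:inj}
Let $n\ge3$, and let $(f_c)_{c\in A}$ be a family of elements of $\KK_{n-1}$, of which
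only finitely many are nonzero. If $\sum_c\area(f_c,c)=0$, then all the $f_c$ are zero.
\end{proposition}

\Proof
Set $G=\sum_cf_c\,c$, so that $f_c=\partial_cG$. Since $\area(f,c)=f\sh c-2fc$, the
hypothesis reads $EG=2G$. We shall use twice the relation
\begin{equation}\label{eq:dE}
\partial_bE=\partial_b+\sum_cc\sh\partial_b\partial_c .
\end{equation}
Applied to $G$, it gives
\begin{equation}\label{eq:fb}
f_b=\sum_cc\sh\partial_bf_c .
\end{equation}
In particular, $f_b\in\m$. Applying $\partial_d$ to \eqref{eq:fb}, we also obtain
\begin{equation}\label{eq:curl}
\partial_df_b-\partial_bf_d\in\m .
\end{equation}

Since $f_b\in\KK$, we have $E_2f_b=0$. By \eqref{eq:bell}, this means that
$E(Ef_b-f_b)=0$. But $Ef_b-f_b\in\m$, so Lemma~\ref{lem:E} shows that $Ef_b=f_b$.
Applying \eqref{eq:dE} to $f_b$, and using again that $f_b\in\KK$, we get
\begin{equation*}
0=\partial_d(Ef_b-f_b)=\sum_cc\sh\partial_d\partial_cf_b=-E\,\partial_df_b .
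\end{equation*}
The element \eqref{eq:curl} of $\m$ is therefore killed by $E$, and vanishes by
Lemma~\ref{lem:E}.

Consequently, $R_{edb}=\partial_e\partial_df_b$ is symmetric in its last two indices. It
is antisymmetric in the first two, as $f_b\in\KK$. Then
\begin{equation*}
R_{edb}=R_{ebd}=-R_{bed}=-R_{bde}=R_{dbe}=R_{deb}=-R_{edb},
\end{equation*}
so all the second derivatives of $f_b$ vanish. Since $f_b$ has length at least $2$, it is
zero.
\EndProof

\noindent{\it Proof of Theorem~\ref{th:comb} -- }
The elements \eqref{eq:leftcomb} belong to $\AA$, hence to $\KK_n$ by Lemma~\ref{lem:K}.
They are linearly independent: this is clear for $n=2$, and follows by induction from
Proposition~\ref{pr:inj} for $n\ge3$. In each content, there are as many of them as there
are elements $w(bc-cb)$ with $b<c$. They therefore form a basis of $\KK_n$, which must then
be the component of length $n$ of $\AA$.
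\EndProof

\section{Quasi-symmetric analogues}

Let $\QSym$ be the algebra of quasi-symmetric functions in $x_1,x_2,\ldots$ over $\K$, with
its monomial basis $M_I$. For nonconstant monomials $u$ and $v$, set $u\prec v=uv$ if the
greatest variable of $u$ has a strictly larger index than that of $v$, and $u\prec v=0$
otherwise. Up to reversal of the order of the variables, this is the strict half-product of
\cite{Gri}. For quasi-symmetric functions $f,g$ without constant term, define
\begin{equation}
\area(f,g)=f\prec g-g\prec f .
\end{equation}
Take for $A$ the set of positive integers. To a tree $h$ over $A$, attach the function $Q_h$
given by
\begin{equation}
Q_k=M_{k}=\sum_ix_i^k,\qquad Q_{(h',h'')}=\area(Q_{h'},Q_{h''}).
\end{equation}

\begin{corollary}\label{cor:qsym}
For any Hall set $H$ over the positive integers, the $Q_h$, $h\in H$, are algebraically
independent generators of $\QSym$.
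\end{corollary}

\Proof
We use Hoffman's isomorphism \cite{Hof}. Its compatibility with areas is due to Diehl,
Ebrahimi-Fard and Tapia \cite{DET}, and we include the short argument.

The derivation $\partial(x)=\sum_kx^k\partial_k$ is locally nilpotent, so its exponential is a
morphism of algebras. Let $\ev_0$ be the constant term on $\Sh(A)$, and define morphisms
$\ev_i:\Sh(A)\to\K[x_1,\ldots,x_i]$ by $\ev_i=\ev_{i-1}\circ\exp\partial(x_i)$, where
$\ev_{i-1}$ is extended $\K[x_i]$-linearly. Then $\ev_i(f)$ is the restriction to
$x_1,\ldots,x_i$ of a quasi-symmetric function $\eta(f)$. Explicitly, $\eta(k_1\cdots k_r)$ is
the sum, over all ways of cutting the word into blocks, of the monomial function indexed by
the sums of the blocks, divided by the product of the factorials of their lengths. By
triangularity, $\eta:\Sh(A)\to\QSym$ is an isomorphism.

If $f\in\KK$, then $\partial(x)^2f=0$. The part of $\eta(f)$ whose greatest variable is $x_i$
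is therefore
\begin{equation*}
\Delta_i(f):=\ev_i(f)-\ev_{i-1}(f)=\ev_{i-1}(\partial(x_i)f).
\end{equation*}
For $f,g\in\KK$, Lemma~\ref{lem:K} and \eqref{eq:dstar} now give
\begin{equation}\label{eq:shoe}
\Delta_i(\area(f,g))=\Delta_i(f)\,\ev_{i-1}(g)-\ev_{i-1}(f)\,\Delta_i(g).
\end{equation}
Summing over $i$, we find $\eta(\area(f,g))=\area(\eta(f),\eta(g))$. Thus $\eta$ sends the Hall
area $P_h$ to $Q_h$, and the result follows from Theorem~\ref{th:hall}.
\EndProof

\begin{example}{\rm
If $1$ is the greatest letter of $H$, the generators of degree at most $4$ are $M_1$, $M_2$,
$M_3$, $M_4$, and
\begin{equation}
\begin{split}
Q_{(2,1)}&=M_{12}-M_{21},\\
Q_{(3,1)}&=M_{13}-M_{31},\\
Q_{((2,1),1)}&=2M_{112}-2M_{121}+M_{22}-M_{31}.
\end{split}
\end{equation}
}
\end{example}

\begin{note}{\rm
Let $A$ be finite, and replace $\partial(x_i)$ by $\sum_cv_{i,c}\,\partial_c$, where
$v_i\in{\mathbb R}^A$. Then $\ev_i$ becomes the signature of the piecewise linear path with steps
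$v_1,\ldots,v_i$, and \eqref{eq:shoe} is the discrete area formula of \cite{DLPR}. By
Theorem~\ref{th:hall}, the signature up to degree $n$ is given by universal polynomials in the
Hall areas of degree at most $n$. Each of these areas is computed from the previous ones by a
single sum, and none of them can be omitted.
}
\end{note}

\end{document}
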